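\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bm}{\mathbb{B}^m}
\newcommand{\M}{\mathsf{M}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\ra}{\mathsf{a}}
\newcommand{\Ez}{\mathbb{E}_0}
\newcommand{\Eo}{\mathbb{E}_1}
\newcommand{\oE}{{}_0\mathbb{E}_1}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Surface diffusion and Willmore flow: a short proof]{A short proof of well--posedness for the surface diffusion and Willmore flows over uniformly regular hypersurfaces}
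\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self--contained proof of the theorem of LeCrone, Shao and Simonett that the surface diffusion and Willmore flows are well posed for $C^{1+\alpha}$ normal graphs over a possibly non--compact uniformly regular hypersurface. The equation defines an analytic diffeomorphism between open subsets of time--weighted H\"older spaces, and every assertion of the theorem is read off from this fact. The evolving hypersurfaces turn out to be real analytic even when the reference hypersurface is only smooth. We also show that a hypothesis on the normal field, used tacitly in the original proof, cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

Under the surface diffusion flow, a hypersurface moves with normal velocity equal to minus the Laplacian of its mean curvature. The Willmore flow adds a term that is cubic in the curvatures. Written for a height function over a reference hypersurface $\Sigma$, both laws become quasilinear parabolic equations of order four.

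Closed hypersurfaces are treated in \cite{EMS98,KS02,Sim01}, among many other papers. Entire graphs with rough initial data are treated in \cite{Asai12,CHN,KL12}, and complete surfaces of bounded geometry in \cite{Li}. The main result of LeCrone, Shao and Simonett \cite[Theorems 4.3 and 5.1]{LSS} concerns initial heights in the little H\"older space $bc^{1+\alpha}(\Sigma)$, where $\Sigma$ is uniformly regular and has a tubular neighborhood. It asserts existence, uniqueness, instantaneous regularity and the generation of an analytic semiflow.

Their proof combines four theories: continuous maximal regularity on manifolds \cite{SS14}, a fixed point theorem for singular nonlinearities \cite{LS20}, analytic semiflows \cite{CS01}, and parameter--dependent diffeomorphisms of $\Sigma$ \cite{Shao13,Shao15}. It also needs term--by--term estimates of the nonlinearity in coordinates.

The proof given here uses none of these results. Apart from elementary calculus and geometry, it relies only on the basic facts (P1)--(P4) listed in Section 2.2. It rests on three observations.
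\begin{itemize}
\item Give a derivative of order $k\ge1$ of the height function the weight $k-1$, and multiply it by $t^{(k-1)/4}$. The equation has weight three, so it becomes an algebraic expression in a single Banach algebra. No estimate of nonlinear terms is required.
\item The linearizations belong to a convex class of invertible operators. Hence the equation defines an injective local diffeomorphism on any time interval. This one fact gives existence, uniqueness and the semiflow.
\item Translations of the ambient space preserve the flow. Analytic dependence on a translation velocity is therefore analyticity of the hypersurface, whether or not $\Sigma$ is analytic.
\end{itemize}

Theorems \ref{SDF} and \ref{WF} contain all the conclusions of \cite[Theorems 4.3 and 5.1]{LSS}. Part (b) is stronger, since \cite{LSS} obtains analyticity only for analytic $\Sigma$. One point about the hypotheses needs attention. The proof in \cite[Section 4]{LSS} takes the coefficients in the formula for the mean curvature to be of class $BC^\infty$. This amounts to a bound on all derivatives of the normal of $\Sigma$, which is not among the hypotheses listed there. We state it as (T4) below, and we show in the appendix that the theorem is false if it is dropped.

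Several devices are borrowed. Proposition \ref{linear} is of a known type \cite{An90,DG79,SS14}, and we prove it so that no part of the work is left to a citation. In its proof, freezing coefficients at the point of evaluation follows Chen, Hu and Nguyen \cite{CHN}, and the patching follows Amann \cite{Am13}. Obtaining short--time existence from an inverse function theorem by cutting off the right hand side is taken from Hamilton \cite{Ham82}. Obtaining regularity from parameters is Angenent's idea \cite{An90}. The closest precedent for our treatment of the nonlinearity and of analyticity is the work of Koch and Lamm \cite{KL12}, who use scale--invariant norms and translations for entire graphs of small slope.

\noindent The paper is arranged as follows. Section 2 introduces the function spaces and solves the linear problem. Section 3 collects the geometry of normal graphs. Sections 4 and 5 treat the two flows, and the appendix contains the counterexample.

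\medskip
\noindent\textbf{Notation:} $\Bm$ is the open unit ball of $\R^m$, a dot over a function is $\partial_t$, and ``analytic'' means real analytic. We fix $\alpha\in(0,1)$. The letters $c,C$ stand for positive constants.

\section{Preliminaries}

\subsection{Uniformly regular manifolds}
Let $(\M,g)$ be an $m$--dimensional Riemannian manifold without boundary. It is \emph{uniformly regular} \cite{Am13} if it has a countable atlas $\varphi_\kappa:\mathsf O_\kappa\to\Bm$, $\kappa\in\mathfrak K$, with inverses $\psi_\kappa$, such that:
\begin{itemize}
\item the cover $\{\mathsf O_\kappa\}$ has finite multiplicity, and the sets $\psi_\kappa(r\Bm)$ cover $\M$ for some $r<1$;
\item the derivatives of each order of the transition maps and of $\psi_\kappa^*g$ are uniformly bounded, and the $\psi_\kappa^*g$ are uniformly equivalent to the Euclidean metric.
\end{itemize}
We choose smooth $\pi_\kappa$ with $\sum\pi_\kappa^2=1$, such that the functions $\pi_\kappa\circ\psi_\kappa$ have uniformly bounded derivatives of each order and are supported in one compact subset of $\Bm$. We also fix $\zeta\in C_c^\infty(\Bm,[0,1])$ that equals $1$ on this subset.

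Let $\F:=\R^m\times\mathfrak K$ be the disjoint union of copies of $\R^m$, one for each chart. Functions are moved between $\M$ and $\F$ by
\[
\cR^cu:=\big((\pi_\kappa u)\circ\psi_\kappa\big)_\kappa,\qquad
\cR(v_\kappa):=\sum_\kappa\pi_\kappa\,(v_\kappa\circ\varphi_\kappa),\qquad \cR\cR^c=I .
\]

\subsection{H\"older and little H\"older spaces}
For $s\ge0$, the norm $\|u\|_s$ of $BC^s(\M)$ is the supremum over $\kappa$ of the usual $C^s$--norms of $u\circ\psi_\kappa$ on $\Bm$. The norm of $BC^s(\F)$ is the supremum of the $C^s$--norms on the copies of $\R^m$. In both cases $BC^\infty:=\bigcap_sBC^s$, and $bc^s$ is the closure of $BC^\infty$ in $BC^s$. Up to equivalent norms these are the spaces of \cite{LSS}. We use the following standard facts; see \cite{Am12,Am13} for (P1) and (P2), \cite[Section 2.5]{Tri83} for (P3), and \cite[\S15]{Dei85} for (P4).
\begin{itemize}
\item[(P1)] $bc^s$ is a Banach algebra, and $BC^{s_1}\subset bc^{s}$ for $s_1>s$. If $s=(1-\theta)s_0+\theta s_1$ with $0\le\theta\le1$, then $\|u\|_s\le C\|u\|_{s_0}^{1-\theta}\|u\|_{s_1}^\theta$.
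\item[(P2)] $\cR$ and $\cR^c$ are bounded in the norms $\|\cdot\|_s$. In particular they act between the spaces $bc^s$.
\item[(P3)] There is $\phi\in C_c^\infty(\R^m\setminus\{0\})$ such that the Fourier multipliers $\Lambda_j$ with symbols $\phi(2^{-j}\xi)$ satisfy, on $\R^m$,
\[
\|u\|_{4+\alpha}\le C\Big(\|u\|_\infty+\sup_{j\ge1}2^{j(4+\alpha)}\|\Lambda_ju\|_\infty\Big).
\]
\item[(P4)] An analytic map between open subsets of Banach spaces has an analytic local inverse near each point where its derivative is an isomorphism.
\end{itemize}

\subsection{Continuous maximal regularity}
Fix $T\in(0,\infty)$. On $\M$ or on $\F$, let $Z$ be the Banach algebra $C([0,T],bc^\alpha)$, and let $Z_0$ be the ideal of its elements that vanish at $t=0$. Put $\Ez:=\{f:t^{3/4}f\in Z_0\}$. Let $\Eo$ consist of all
\[
u\in C((0,T],bc^{4+\alpha})\cap C^1((0,T],bc^\alpha)\quad\text{with}\quad
\lim_{t\to0}t^{3/4}\big(\|\dot u(t)\|_\alpha+\|u(t)\|_{4+\alpha}\big)=0 .
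\]
These are the spaces $\mathbb E_{0,\mu}$ and $\mathbb E_{1,\mu}$ of \cite{LSS}, with $\mu=1/4$. For $\omega\ge0$ they carry the equivalent norms
\[
|f|_{0,\omega}:=\sup_tt^{3/4}e^{-\omega t}\|f(t)\|_\alpha,\qquad
|u|_{1,\omega}:=\sup_tt^{3/4}e^{-\omega t}\big(\|\dot u(t)\|_\alpha+\|u(t)\|_{4+\alpha}\big).
\]
Since $\dot u$ is integrable, $u(0)$ exists in $bc^\alpha$. We set
\[
\oE:=\{u\in\Eo:u(0)=0\},\qquad \X:=\{u\in\Eo:u(0)\in bc^{1+\alpha}\},
\]
and give $\X$ the norm $|u|_{1,0}+\|u(0)\|_{1+\alpha}$. Splitting the integral at $t/2$ shows that
\begin{equation}\label{int}
\int_0^te^{-\omega(t-\tau)}\tau^{-3/4}\,d\tau\le Ct^{-3/4}\min\{t,1/\omega\},\qquad\omega\ge0 .
\end{equation}

\begin{lemma}\label{weights}
{\rm(a)} For $v\in\oE$ and $\alpha\le s\le4+\alpha$ we have, with $C$ independent of $\omega$ and $T$,
\[
t^{3/4}e^{-\omega t}\|v(t)\|_s\le C\min\{t,1/\omega\}^{(4+\alpha-s)/4}\,|v|_{1,\omega}.
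\]
{\rm(b)} There is a bounded linear map $\cE:bc^{1+\alpha}\to\X$ with $(\cE x)(0)=x$.

\noindent{\rm(c)} For $k=0,1,2,3$, the map $u\mapsto t^{k/4}u$ is bounded from $\X$ to $C([0,T],bc^{1+k+\alpha})$. If $k\ge1$, then $t^{k/4}\|u(t)\|_{1+k+\alpha}\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
(a) For $s=\alpha$, integrate $\dot v$ and use \eqref{int}. The case $s=4+\alpha$ is trivial, and (P1) gives the rest.

(b) On $\F$ let $\cE x:=e^{-t\Delta^2}x$, the convolution of $x$ with a Schwartz function rescaled by $t^{1/4}$. Putting up to three derivatives on the kernel gives
\[
\|\cE x(t)\|_{1+\alpha}+t^{3/4}\|\cE x(t)\|_{4+\alpha}\le C\|x\|_{1+\alpha},
\]
and $\partial_t\cE x=-\Delta^2\cE x$. If $x\in BC^\infty$, then $\cE x$ is $C^1$ on $[0,T]$ with values in every $BC^s$. By density, $\cE$ maps $bc^{1+\alpha}$ boundedly into $\Eo\cap C([0,T],bc^{1+\alpha})$. On $\M$ take $\cR\cE\cR^c$.

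(c) Write $u=\cE u(0)+v$ with $v\in\oE$. Part (a), applied on $[0,t]$ with $\omega=0$, shows that $\|v(t)\|_{1+\alpha}$ is bounded by $C|v|_{1,0}$ and tends to $0$ with $t$. This settles $k=0$. The case $k=3$ holds by definition, and the others follow by interpolation.
\end{proof}

Let $D_1,\dots,D_n$ be vector fields on $\M$ whose components in the charts have uniformly bounded derivatives of each order. For $I=(i_1,\dots,i_k)$ write $|I|=k$ and $D_I=D_{i_1}\cdots D_{i_k}$. We call $\cA=\sum_{|I|\le4}a_I(t,\p)D_I$ \emph{admissible} if
\begin{gather}
a_I\in Z\ \text{ for }|I|=4,\qquad t^{\min\{3,\,4-|I|\}/4}a_I\in Z_0\ \text{ for }|I|\le3,\label{adm1}\\
\sum_{|I|=4}a_I\,\xi(D_{i_1})\cdots\xi(D_{i_4})\ge c|\xi|^4\quad\text{for all }t\in[0,T],\ \xi\in T^*\M .\label{adm2}
\end{gather}

\begin{prop}\label{linear}
If $\cA$ is admissible, then $u\mapsto(\dot u+\cA u,\,u(0))$ is an isomorphism from $\X$ onto $\Ez\times bc^{1+\alpha}$.
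\end{prop}

\begin{proof}
The map is bounded by Lemma \ref{weights}(c). By Lemma \ref{weights}(b) it suffices to invert $\partial_t+\cA:\oE\to\Ez$. Constants in this proof do not depend on $\omega$.

\smallskip\noindent\emph{Step 1: an estimate on $\F$.}
Define $\bA=\sum_{|\gamma|=4}\mathbf a_\gamma(t,x)\partial^\gamma$ on the $\kappa$--th copy of $\R^m$ by taking the fourth order part of $\cA$ in the $\kappa$--th chart and evaluating its coefficients at $\zeta(x)x$. Then $\mathbf a_\gamma\in Z$ and $\sum\mathbf a_\gamma\xi^\gamma\ge c|\xi|^4$. We claim that, for all large $\omega$,
\begin{equation}\label{apriori}
|v|_{1,\omega}\le C|f|_{0,\omega},\qquad\text{where } v\in\oE(\F),\quad f:=\dot v+\bA v .
\end{equation}

Fix a point $x_0$ in one copy of $\R^m$. Let $\bA_0$ be $\bA$ with its coefficients frozen at $x_0$, and let $q(t,\xi)$ be its symbol. Let $K_j(t,\tau)$ be the convolution kernel with symbol
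\[
\phi(2^{-j}\xi)\exp\Big(-\int_\tau^tq(\sigma,\xi)\,d\sigma\Big).
\]
As a function of $2^{-j}\xi$, this symbol is supported in a fixed annulus, and each of its derivatives is $O(e^{-c16^j(t-\tau)})$. Hence
\[
\int K_j(t,\tau)(y)\,dy=0,\qquad\int|K_j(t,\tau)(y)|\,|y|^\alpha\,dy\le C2^{-j\alpha}e^{-c16^j(t-\tau)} .
\]
Differentiating $K_j(t,\tau)*v(\tau)$ in $\tau$ and integrating over $(0,t)$ gives
\[
\Lambda_jv(t)=\int_0^tK_j(t,\tau)*h(\tau)\,d\tau,\qquad h:=f+(\bA_0-\bA)v .
\]
The coefficients of $\bA_0-\bA$ vanish at $x_0$. Therefore
\[
|h(\tau,y)-h(\tau,x_0)|\le C|y-x_0|^\alpha\,\tau^{-3/4}e^{\omega\tau}S,\qquad
S:=|f|_{0,\omega}+\sup_\tau\tau^{3/4}e^{-\omega\tau}\|v(\tau)\|_4 .
\]
Evaluating at $x_0$ and using \eqref{int}, we obtain
\[
2^{j(4+\alpha)}|\Lambda_jv(t,x_0)|\le CSe^{\omega t}\,16^j\int_0^te^{-c16^j(t-\tau)}\tau^{-3/4}\,d\tau\le CSe^{\omega t}t^{-3/4}.
\]
As $x_0$ is arbitrary, (P3) and $\dot v=f-\bA v$ yield $|v|_{1,\omega}\le CS$. By Lemma \ref{weights}(a), $S\le|f|_{0,\omega}+C\omega^{-\alpha/4}|v|_{1,\omega}$. This proves \eqref{apriori}.

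\smallskip\noindent\emph{Step 2: solvability on $\F$.}
Estimate \eqref{apriori} holds uniformly for the operators $(1-\theta)\Delta^2+\theta\bA$, $0\le\theta\le1$. In particular $\partial_t+\Delta^2$ has closed range. By Duhamel's formula this range contains all piecewise linear functions of $t$ with values in $BC^\infty$, and these are dense in $\Ez$. So $\partial_t+\Delta^2$ is invertible. By the method of continuity, $\partial_t+\bA$ has an inverse $\mathbf S$, and \eqref{apriori} bounds its norm independently of large $\omega$.

\smallskip\noindent\emph{Step 3: patching.}
Since $\cR\cR^c=I$,
\begin{align*}
(\partial_t+\cA)\,\cR\mathbf S\cR^c&=I+(\cA\cR-\cR\bA)\,\mathbf S\cR^c,\\
\cR\mathbf S\cR^c\,(\partial_t+\cA)&=I+\cR\mathbf S\,(\cR^c\cA-\bA\cR^c).
\end{align*}
Let $B$ be either $\cA\cR-\cR\bA$ or $\cR^c\cA-\bA\cR^c$. The fourth derivatives cancel in $B$. So \eqref{adm1} gives $\|Bv(t)\|_\alpha\le\sum_{k=1}^3c_k(t)\|v(t)\|_{k+\alpha}$, where $t^{1-k/4}c_k(t)$ is bounded and tends to $0$ with $t$. By Lemma \ref{weights}(a),
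\[
|Bv|_{0,\omega}\le C\,|v|_{1,\omega}\sum_{k=1}^3\sup_t\,\min\{t,1/\omega\}^{1-k/4}c_k(t),
\]
and the sum tends to $0$ as $\omega\to\infty$. For large $\omega$, both right hand sides above are therefore invertible. Thus $\partial_t+\cA$ has a right and a left inverse.
\end{proof}

\section{URT--hypersurfaces}

We call $\Sigma\subset\R^{m+1}$ a \emph{(URT)--hypersurface} with tubular neighborhood of radius $\ra>0$ if:
\begin{itemize}
\item[(T1)] $\Sigma$ is a smooth embedded hypersurface without boundary, with unit normal field $\nu$;
\item[(T2)] $\Sigma$ is uniformly regular in the induced metric;
\item[(T3)] $(\p,r)\mapsto\p+r\nu(\p)$ is a diffeomorphism from $\Sigma\times(-\ra,\ra)$ onto the open $\ra$--neighborhood $U_\ra$ of $\Sigma$;
\item[(T4)] the components of $\nu$ belong to $BC^\infty(\Sigma)$.
\end{itemize}
Condition (T4) is the tacit hypothesis mentioned in the introduction. It holds automatically if $\Sigma$ is compact or a round cylinder.

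We work with Cartesian components, as in \cite[Chapter 2]{PS16}. Let $\nabla=(D_1,\dots,D_{m+1})$ be the surface gradient of $\Sigma$. By (T2), (T4) and the Gauss formula $\partial_i\partial_j\psi_\kappa=\Gamma_{ij}^k\partial_k\psi_\kappa+l_{ij}\nu$, the derivatives of $\psi_\kappa$ of each positive order are uniformly bounded. Hence the $D_i$ are vector fields of the kind considered in Section 2.3. The Weingarten matrix $L:=-\nabla\nu$ is symmetric with entries in $BC^\infty$. Its eigenvalues lie in $[-1/\ra,1/\ra]$, because (T3) makes $I-rL$ invertible for $|r|<\ra$.

Let $(\Pi,d)$ be the inverse of the map in (T3), so that $d$ is the signed distance from $\Sigma$. At the point $\p+r\nu(\p)$, the Euclidean gradient satisfies
\begin{equation}\label{grad}
\grad d=\nu(\p),\qquad\grad(u\circ\Pi)=(I-rL(\p))^{-1}\nabla u(\p).
\end{equation}
For $\rho\in C^1(\Sigma)$ with $\|\rho\|_\infty<\ra$, the normal graph $\Gamma_\rho:=\{\p+\rho(\p)\nu(\p):\p\in\Sigma\}$ is the zero set of $d-\rho\circ\Pi$. We pull all quantities on $\Gamma_\rho$ back to $\Sigma$. By \eqref{grad}, its unit normal $\nu_\rho$ is given by
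\[
M(\rho):=(I-\rho L)^{-1},\quad N(\rho):=\nu-M\nabla\rho,\quad\beta(\rho):=|N|^{-1},\quad\nu_\rho=\beta N .
\]
Its surface gradient is $\nabla^\rho=Q\nabla$, where $Q:=(I-\nu_\rho\otimes\nu_\rho)M$. Its Weingarten matrix, mean curvature and Laplace--Beltrami operator are
\begin{equation}\label{geom}
L_\rho=-\nabla^\rho\nu_\rho,\qquad H_\rho=\tfrac1m\tr L_\rho,\qquad\Delta_\rho=\nabla^\rho\cdot\nabla^\rho .
\end{equation}
If $\rho$ depends on time, the normal velocity of $\Gamma_\rho$ is $\dot\rho\,\nu\cdot\nu_\rho=\beta\dot\rho$. The part of $\nu_\rho$ tangent to $\Sigma$ has squared length $1-\beta^2$, and $|I-\rho L|\le2$. So for $\xi\in T_\p\Sigma$,
\begin{equation}\label{ell}
|Q\xi|^2=|M\xi|^2-(\nu_\rho\cdot M\xi)^2\ge\beta^2|M\xi|^2\ge\tfrac14\beta^2|\xi|^2 .
\end{equation}

The next lemma describes small translates of a moving graph.

\begin{lemma}\label{translate}
Let $0<T<T'$, and let $\rho\in C([0,T'],bc^{4+\alpha})\cap C^1([0,T'],bc^\alpha)$ satisfy $\|\rho(t)\|_\infty<\ra'<\ra$. Suppose $(\lambda,b)\in\R\times\R^{m+1}$ is close enough to $(1,0)$. Then for each $(t,\p)\in[0,T]\times\Sigma$ there is exactly one $r=w_{\lambda,b}(t,\p)$ in $(-\ra',\ra')$ with
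\[
\p+r\nu(\p)\in\Gamma_{\rho(\lambda t)}+tb .
\]
The function $w_{\lambda,b}$ is $C^1$ and belongs to $C([0,T],bc^{4+\alpha'})$ for every $\alpha'\in(0,\alpha)$.
\end{lemma}

\begin{proof}
Fix $\ra''\in(\ra',\ra)$ and put $\Theta(t,x):=d(x)-\rho(t,\Pi x)$. This function is $C^1$, and $\partial_t\Theta$ is bounded. Iterating \eqref{grad} shows that $\Theta(t,\cdot)$ is uniformly bounded in $C^{4+\alpha}$ on all balls contained in $U_{\ra''}$. We must solve
\[
\theta(t,\p,r):=\Theta\big(\lambda t,\p+r\nu(\p)-tb\big)=0,\qquad|r|\le\ra' .
\]
Uniformly in $(t,\p,r)$, we have $\theta=r-\rho(\lambda t,\p)+O(|b|)$ and $\partial_r\theta=1+O(|b|)$. For small $b$, therefore, $\partial_r\theta\ge1/2$ and $\theta$ has exactly one zero $w$ in $(-\ra',\ra')$. Implicit differentiation in the charts shows that $w$ is $C^1$, that $\dot w$ is bounded, and that $w(t)$ is bounded in $BC^{4+\alpha}$. The last assertion now follows from (P1).
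\end{proof}

\section{The surface diffusion flow}

Let $\Sigma$ be a (URT)--hypersurface. The flow is the law $V=-\Delta_\Gamma H_\Gamma$ for the normal velocity $V$. For $\Gamma(t)=\Gamma_{\rho(t)}$ it reads
\begin{equation}\label{eq}
\dot\rho+G(\rho)=0,\quad\rho(0)=\rho_0,\qquad\text{where}\quad G(\rho):=\beta(\rho)^{-1}\Delta_\rho H_\rho .
\end{equation}
We take $\rho_0$ in $V_\mu:=\{\rho\in bc^{1+\alpha}(\Sigma):\|\rho\|_\infty<\ra\}$. A \emph{solution on $[0,T]$} is an element of $\Eo$ that satisfies \eqref{eq} and $\|\rho(t)\|_\infty<\ra$ for all $t$. By Lemma \ref{weights}(c), it lies in the open convex set
\[
\U:=\{u\in\X:\ \max_t\|u(t)\|_\infty<\ra\}.
\]

To describe $G$, call $c(\rho)$ a \emph{coefficient} if it is a polynomial over $BC^\infty(\Sigma)$ in $\rho$, $\beta$ and the entries of $\nabla\rho$ and $M$. Let $\cP_n$ be the set of finite sums of terms
\[
c(\rho)\,D_{I_1}\rho\cdots D_{I_l}\rho,\qquad l\ge0,\quad|I_i|\ge2,\quad\sum_i(|I_i|-1)\le n .
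\]
We use the same notation for vectors and matrices with such entries. Clearly $\cP_n\cP_{n'}\subset\cP_{n+n'}$. Moreover $D_i\cP_n\subset\cP_{n+1}$, because
\begin{equation}\label{diff}
D_iM=M\,D_i(\rho L)\,M,\qquad D_i\beta=-\beta^3N\cdot D_iN .
\end{equation}
Now $N$, $\nu_\rho$, $Q$ and $\beta^{-1}=\beta|N|^2$ belong to $\cP_0$. By \eqref{geom}, $L_\rho$ and $H_\rho$ belong to $\cP_1$, and so $G\in\cP_3$.

\begin{lemma}\label{structure}
{\rm(a)} If $P\in\cP_n$ with $n\le3$, then $u\mapsto t^{n/4}P(u)$ is analytic from $\U$ to $Z$. It takes values in $Z_0$ if $n\ge1$.

\noindent{\rm(b)} For $u\in\U$, the linearization $G'(u)$ is admissible. Its principal symbol is $\frac1m|Q(u)\xi|^4$.
\end{lemma}

\begin{proof}
(a) The map $z\mapsto z^{-1/2}$ is analytic on $\{z\in Z:\inf z>0\}$. Indeed, after scaling we may write $z=1-y$ with $\|y\|_\infty<1$. Since $\|y^k\|_Z\le Ck\|y\|_\infty^{k-1}\|y\|_Z$, the binomial series converges locally uniformly in the complexification of $Z$. Apply this to $\det(I-uL)$ and then to $|N(u)|^2\ge1$. It follows that $M$, $\beta$, and hence all coefficients are analytic maps $\U\to Z$.

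For $2\le|I|\le4$, the map $u\mapsto t^{(|I|-1)/4}D_Iu$ is bounded and linear from $\X$ to $Z_0$, by Lemma \ref{weights}(c). Each term of $t^{n/4}P(u)$ is a product of a coefficient, such factors, and a nonnegative power of $t^{1/4}$. This proves (a).

(b) The variations of $M$ and $\beta$ obey the same rules as in \eqref{diff}. So the product rule gives $G'(u)v=\sum_{|I|\le4}a_I(u)D_Iv$ with $a_I\in\cP_{\min\{3,\,4-|I|\}}$, and (a) yields \eqref{adm1}. Modulo terms of lower order in $v$, the variations of $\nu_u$, $H_u$ and $G(u)$ in the direction $v$ are, in turn,
\[
-\beta\nabla^uv,\qquad\tfrac1m\beta\Delta_uv,\qquad\tfrac1m\Delta_u^2v .
\]
This identifies the symbol, and \eqref{ell} yields \eqref{adm2}.
\end{proof}

The whole theorem will follow from the next statement, in which $T>0$ is arbitrary.

\begin{prop}\label{diffeo}
The map
\[
\Phi(u,\lambda,b):=\big(\dot u+\lambda G(u)-b\cdot N(u),\ u(0),\ \lambda,\ b\big)
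\]
is an analytic diffeomorphism from $\U\times(0,\infty)\times\R^{m+1}$ onto an open subset of $\Ez\times bc^{1+\alpha}\times(0,\infty)\times\R^{m+1}$.
\end{prop}

\begin{proof}
By Lemma \ref{structure}, $\Phi$ is analytic. The linearization $\cA(u)$ of $\lambda G-b\cdot N$ at $u$ is admissible, as $N'(u)$ is a first order operator with coefficients in $Z$. Proposition \ref{linear} and (P4) show that $\Phi$ is a local analytic diffeomorphism.

Suppose that $\Phi(u_0,\lambda,b)=\Phi(u_1,\lambda,b)$. Then $v:=u_1-u_0$ satisfies
\[
\dot v+\bar\cA v=0,\quad v(0)=0,\qquad\text{where}\quad\bar\cA:=\int_0^1\cA(u_0+\theta v)\,d\theta .
\]
The segment lies in $\U$. Along it, the weighted coefficients in \eqref{adm1} are continuous in $\theta$, and $\beta$ is bounded below. So $\bar\cA$ is admissible, and $v=0$ by Proposition \ref{linear}.
\end{proof}

\begin{theorem}\label{SDF}
Let $\alpha\in(0,1)$, and let $\Sigma\subset\R^{m+1}$ be a (URT)--hypersurface with tubular neighborhood of radius $\ra$.
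\begin{itemize}
\item[(a)] For each $\rho_0\in V_\mu$, problem \eqref{eq} has a unique maximal solution $\rho=\rho(\cdot,\rho_0)$, on an interval $J=[0,t^+(\rho_0))$, in the class
\[
C_{3/4}(J,bc^{4+\alpha}(\Sigma))\cap C^1_{3/4}(J,bc^\alpha(\Sigma)).
\]
This means that $\rho\in\Eo$ on every $[0,T]\subset J$. Moreover $\rho\in C(J,bc^{1+\alpha}(\Sigma))$.
\item[(b)] The set $\mathcal M:=\bigcup_{0<t<t^+}\{t\}\times\Gamma_{\rho(t)}$ is an analytic hypersurface in $\R^{m+2}$, and $\Gamma_{\rho(t)}$ is analytic for $0<t<t^+$.
\item[(c)] The map $(t,\rho_0)\mapsto\rho(t,\rho_0)$ is a continuous semiflow on $V_\mu$, and its domain is open in $[0,\infty)\times V_\mu$. It is locally Lipschitz in $\rho_0$, locally uniformly in $t\ge0$. For $t>0$ it is analytic in $(t,\rho_0)$, even with values in $bc^{4+\alpha}(\Sigma)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $\Phi$ is injective, there is at most one solution on any interval $[0,T]$. For existence, let $u^*:=\cE\rho_0$, and take $T$ so small that $u^*\in\U$. Put $f^*:=\dot u^*+G(u^*)\in\Ez$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. As $t^{3/4}\|f^*(t)\|_\alpha\to0$, the functions $f_\varepsilon:=\chi(t/\varepsilon)f^*$ converge to $f^*$ in $\Ez$ as $\varepsilon\to0$. The range of $\Phi$ is open, so for small $\varepsilon$ there is $u\in\U$ with $\Phi(u,1,0)=(f_\varepsilon,\rho_0,1,0)$. This $u$ solves \eqref{eq} on $[0,\varepsilon]$.

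Let $t^+$ be the supremum of all $T$ for which a solution on $[0,T]$ exists. These solutions fit together by uniqueness, and they are continuous in $bc^{1+\alpha}$ by Lemma \ref{weights}(c).

\smallskip
(c) Suppose that $\bar\rho_0$ has a solution on $[0,T]$. Then $(0,\bar\rho_0,1,0)$ lies in the range of $\Phi$. For $(\rho_0,\lambda)$ near $(\bar\rho_0,1)$, the first component $u_{\rho_0,\lambda}\in\X$ of $\Phi^{-1}(0,\rho_0,\lambda,0)$ is thus defined and analytic in $(\rho_0,\lambda)$. The function $t\mapsto u_{\rho_0,\lambda}(t/\lambda)$ solves \eqref{eq} on $[0,\lambda T]$. Taking $\lambda>1$, we see that $t^+(\rho_0)>T$ for all $\rho_0$ near $\bar\rho_0$. So no solution exists on $[0,t^+]$, and the domain is open. Furthermore,
\[
\rho(\lambda t,\rho_0)=u_{\rho_0,\lambda}(t),\qquad0\le t\le T .
\]
With $\lambda=1$, this shows that $\rho_0\mapsto\rho(\cdot,\rho_0)$ is analytic, hence locally Lipschitz, with values in $\X\hookrightarrow C([0,T],bc^{1+\alpha})$. Joint continuity follows. With $t=T$, it shows that $(\lambda,\rho_0)\mapsto\rho(\lambda T,\rho_0)\in bc^{4+\alpha}$ is analytic.

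Finally, let $0<s<t^+(\rho_0)$. By uniqueness, $\rho(\cdot,\rho(s))$ extends $\rho(s+\cdot)$. Attaching it to $\rho|_{[0,s]}$ therefore gives a solution starting at $\rho_0$. Hence $t^+(\rho(s))=t^+(\rho_0)-s$ and $\rho(t,\rho(s))=\rho(s+t)$.

\smallskip
(b) Fix a time $T\in(0,t^+)$. After moving the origin of time slightly forward, we may assume that $\rho$ satisfies the hypotheses of Lemma \ref{translate}. Fix $\alpha'\in(0,\alpha)$, and let $w=w_{\lambda,b}$ be as in that lemma.

The graph $\Gamma_{w(t)}$ is contained in the hypersurface $\Gamma_{\rho(\lambda t)}+tb$, so it is an open subset of it. The law of motion is local, invariant under translations, and independent of the orientation. Thus the normal velocity $\beta(w)\dot w$ of $\Gamma_{w(t)}$ equals $-\lambda\Delta_wH_w+b\cdot\nu_w$. In other words,
\[
\dot w+\lambda G(w)-b\cdot N(w)=0,\qquad w(0)=\rho_0 .
\]
Since $w\in C([0,T],bc^{4+\alpha'})$, this equation gives $w\in C^1([0,T],bc^{\alpha'})$. Proposition \ref{diffeo}, with $\alpha'$ in place of $\alpha$, now identifies $w$ as the first component of $\Phi^{-1}(0,\rho_0,\lambda,b)$. In particular, for each $\p\in\Sigma$ the number $w_{\lambda,b}(T,\p)$ is an analytic function of $(\lambda,b)$ near $(1,0)$.

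Let $\tau$ be close to $T$, let $y\in T_\p\Sigma$ be small, and let $|r|<\ra'$. By the definition of $w$,
\[
\p+y+r\nu(\p)\in\Gamma_{\rho(\tau)}\quad\Longleftrightarrow\quad r=w_{\tau/T,\,-y/T}(T,\p).
\]
So in the Cartesian coordinates $(\tau,y,r)$, the set $\mathcal M$ is the graph of an analytic function of $(\tau,y)$ near the point $(T,0,\rho(T,\p))$. As $T$ and $\p$ are arbitrary, (b) follows.
\end{proof}

\section{The Willmore flow}

Now let $m=2$, and let $K_\Gamma$ be the Gauss curvature. The Willmore flow is the law $V=-\Delta_\Gamma H_\Gamma-2H_\Gamma(H_\Gamma^2-K_\Gamma)$. For a normal graph it reads
\begin{equation}\label{eqW}
\dot\rho+G(\rho)+2\beta(\rho)^{-1}H_\rho(H_\rho^2-K_\rho)=0,\qquad\rho(0)=\rho_0 .
\end{equation}

\begin{theorem}\label{WF}
Let $\alpha\in(0,1)$, and let $\Sigma\subset\R^3$ be a (URT)--hypersurface. Then assertions {\rm(a)--(c)} of Theorem \ref{SDF} hold for \eqref{eqW}.
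\end{theorem}

\begin{proof}
We have $K_\rho=\frac12\big((\tr L_\rho)^2-\tr L_\rho^2\big)\in\cP_2$. So the additional term lies in $\cP_3$. It contains no derivatives of $\rho$ of order above two, and hence does not change the principal symbol. The law is again local, invariant under translations, and independent of the orientation. Nothing else about $G$ was used in Section 4.
\end{proof}

\begin{remark}
{\rm Let $\Sigma$ be a round sphere, so that $\rho=0$ is a stationary solution of \eqref{eqW}. By part (c), if $\rho_0$ is small in $bc^{1+\alpha}$, then $t^+(\rho_0)>1$ and $\rho(1,\rho_0)$ is small in $bc^{4+\alpha}$. Simonett \cite[Theorem 1.2]{Sim01} showed that a Willmore flow starting $C^{2+\alpha}$--close to a sphere exists globally and converges exponentially to a sphere. Applied at time $1$, his theorem thus extends to $C^{1+\alpha}$--small perturbations, as was first shown in \cite[Theorem 5.2]{LSS}.}
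\end{remark}

\appendix
\section{}

We show that (T4) does not follow from (T1)--(T3), and that existence can fail without it. This appendix is not used in the proofs above.

\begin{prop}
Let $\Sigma\subset\R^2$ be the curve with arc length parameter $s\in\R$ and curvature $k(s)=\cos(s^2)$. Then $\Sigma$ satisfies {\rm(T1)--(T3)}, but \eqref{eq} with $\rho_0=0$ has no solution in $\Eo$ for any $T>0$.
\end{prop}

\begin{proof}
The tangent angle $\int_0^s\cos(\sigma^2)\,d\sigma$ has modulus at most $\sqrt{\pi/2}<\pi/2$. So $\Sigma$ is an entire graph with bounded slope and curvature, and therefore has a tubular neighborhood. It is isometric to $\R$, which gives (T2).

Suppose that $\rho\in\oE$ is a solution. With primes for $\partial_s$, the curvature of $\Gamma_\rho$ is
\[
H_\rho=\frac{k(1-k\rho)^2+2k\rho'^2+(1-k\rho)\rho''+k'\rho\rho'}{\big((1-k\rho)^2+\rho'^2\big)^{3/2}} .
\]
At the points $s_n:=\sqrt{n\pi}$ we have $k=(-1)^n$ and $k'=0$. Let $h_\pm$ be the right hand side with $k$ replaced by $\pm1$ and $k'$ by $0$. By Lemma \ref{weights}(a), $|\rho|+|\rho'|+|\rho\rho''|=O(t^{\alpha/4})$. Hence $h_+-h_-=2+O(t^{\alpha/4})$ uniformly in $s$. Fix $t>0$ so small that $h_+-h_-\ge1$. The functions $h_\pm$ are bounded and uniformly continuous in $s$, and $s_{n+1}-s_n\to0$. So the sequence $H_\rho(s_n)$ is bounded, and
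\begin{equation}\label{jump}
\liminf_{n\to\infty}|H_\rho(s_{n+1})-H_\rho(s_n)|\ge1 .
\end{equation}

On the other hand, $\Delta_\rho H_\rho=-\beta\dot\rho$ is bounded. This is the second derivative of $H_\rho$ with respect to the arc length of $\Gamma_\rho$, which is comparable to $s$. Apply the mean value theorem between points $s_n$ that are about one unit apart. It shows that the first derivative of $H_\rho$ is bounded on $s\ge0$ as well. This contradicts \eqref{jump}.
\end{proof}

\end{document}
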